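\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\newcommand{\fraka}{\mathfrak a}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of Choi and Kim's characterization\\ of the Cayley hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-12mm}
\begin{center}
\begin{minipage}[t]{105mm}\small
Choi and Kim proved the conjecture of Eastwood and Ezhov on the Cayley
hypersurface for graphs over $\R^n$ which bound a homogeneous domain.
We give a short elementary proof of their theorem. The idea is to put
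a commutative multiplication on the ambient space, in which the
hypersurface is the exponential of a hyperplane. The hypotheses force
the algebra to be $\R[t]/(t^{n+2})$, and the equation of the Cayley
hypersurface is then one coefficient of a logarithm.
\end{minipage}
\end{center}

\section{Introduction}

The Cayley surface $z=xy-\frac13x^3$ is a classical example of an
affinely homogeneous surface \cite{NP89,NS94}. Eastwood and Ezhov
\cite{EE06} extended it to every dimension as the graph $x_{n+1}=F$ of
the polynomial
\begin{equation}\label{cayley}
F(x_1,\dots,x_n)=\sum_{d=2}^{n+1}\frac{(-1)^d}{d}
\sum_{i_1+\dots+i_d=n+1}x_{i_1}\cdots x_{i_d}.
\end{equation}
Any affine image of this graph is called a \emph{Cayley hypersurface}.
They showed that it has the properties (E1), (E2) and (E3) listed
below, and conjectured that no other nondegenerate hypersurface has
them. Choi and Kim \cite{CK05} proved this for graphs over $\R^n$
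under a further condition (E4), by means of left symmetric algebras.
Later, Hu, Li and Zhang \cite{HLZ11} found a differential geometric
characterization, Hildebrand \cite{Hil} related the Cayley
hypersurfaces to polynomial quotient algebras, and Fox \cite{Fox}
derived their properties anew from a left symmetric algebra. As far as
we know, the proof in \cite{CK05} is the only earlier proof of the
theorem of Choi and Kim.

From affine differential geometry we need only the invariance of
affine normal lines under affine maps and the following standard fact
\cite[pp.~47--48]{NS94}.

\begin{proposition}\label{normal}
Let $f$ be a smooth function with nondegenerate Hessian on a domain in
$\R^n$. The affine normals of its graph are all parallel to the last
coordinate axis if and only if $\det f''$ is constant.
\end{proposition}

The proof in \cite{CK05} builds an algebra on the $n$-dimensional
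tangent space and reconstructs the hypersurface and its whole
automorphism group from it. We make the ambient space into an algebra
instead, so that the hypersurface is $\exp U$ for a hyperplane $U$.
This is the cyclic vector construction of Knop and Lange \cite{KL84}
and of Hassett and Tschinkel \cite{HT99}. For unipotent groups the
hypersurfaces $\exp U$ are well known \cite{AS,AZ}, and closely related
ones appear in \cite{FK,Isa}. Our group is not assumed to be unipotent,
and we deduce the nilpotency of the algebra from (E3). After this, one
explicit vector field shows that the algebra has a single generator.

In this way we avoid the completeness criteria and the filiform theory
for left symmetric algebras, the uniqueness of the abelian group, the
identification of the isotropy algebra with an algebra of derivations,
the two central series, and all case distinctions. We do keep two ideas
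of \cite{CK05}. The substitution in Lemma~\ref{subst} comes from their
Lemma~4.7, and formula (\ref{rot}) is a uniform version of the three
constructions in their Lemma~5.4. The verification of (E2) for the
Cayley hypersurface is adapted from \cite{EE06}. The proof is finished
in Section~4. Section~5 is a supplement which answers the two questions
left open in \cite{CK05}.

We write $\Aut(\Sigma)$ for the group of affine maps preserving a set
$\Sigma$.

\begin{mainthm}[Choi and Kim]
Let $\Sigma\subset\R^{n+1}$ be the graph of a smooth function on $\R^n$
with nondegenerate Hessian. Then $\Sigma$ is a Cayley hypersurface if
and only if it has the following four properties.
\begin{enumerate}[\hspace{4mm}\rm (E1)]
\item Some abelian subgroup of $\Aut(\Sigma)$ is transitive on $\Sigma$.
\item The isotropy group in $\Aut(\Sigma)$ of a point of $\Sigma$ has
dimension $1$.
\item All affine normals of $\Sigma$ are parallel.
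\item The domain $\Omega$ above $\Sigma$ is affinely homogeneous.
\end{enumerate}
\end{mainthm}

\section{Homogeneous hypersurface and commutative algebra}

In this section $\Sigma$ is a nondegenerate hypersurface which is
connected and is a closed subset of $\R^{n+1}$. This includes the
graphs in the Main Theorem.

\begin{proposition}\label{algebra}
Assume {\rm (E1)}. There are a commutative associative algebra
$R=\R1\oplus\m$, with $\m$ an ideal, and an identification of the
affine space with $1+\m$, such that
\[ \Sigma=\exp U \]
for a hyperplane $U=\ker\varphi$ of $\m$. Moreover $U$ generates the
algebra $\m$, and the bilinear form $\varphi(ab)$ is nondegenerate on
$U$.
\end{proposition}

\begin{proof}
Replace the abelian group by the identity component of its closure.
This is a connected abelian Lie group which is still transitive on
$\Sigma$. Regard the affine space as the hyperplane $\{x_0=1\}$ of
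$W=\R^{n+2}$. Then the Lie algebra $\fraka$ of the group consists of
commuting linear maps of $W$ into $\m=\{x_0=0\}$, and
$\Sigma=(\exp\fraka)\,o$ for a fixed point $o$ of $\Sigma$.

Let $R$ be the algebra of linear maps generated by $\fraka$ and the
identity. The subspace $Ro$ contains $\Sigma$, which lies in no affine
hyperplane, so $Ro=W$. If $ro=0$, then $rW=Rro=0$. Hence $r\mapsto ro$
identifies $R$ with $W$. It takes $1$ to $o$ and $\fraka$ to the
tangent space $U\subset\m$ of $\Sigma$ at $o$, so $\Sigma=\exp U$.

The products of elements of $U$ lie in $\m$, and together with $1$ they
span $R$. So they span $\m$, which is therefore an ideal. Finally, at
$s=0$ the curve $\exp(sa)$ has velocity $a$ and acceleration $a^2$.
Thus $\varphi(ab)$ is the second fundamental form at $o$.
\end{proof}

In particular every point of $\Sigma$ is invertible in $R$, and
multiplication by it is an affine automorphism of $\Sigma$.

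\begin{proposition}\label{nil}
Assume {\rm (E1)} and {\rm (E3)}, and let $\xi\in\m$ span the affine
normal direction. Then $\m$ is nilpotent, its annihilator is $\R\xi$,
and $\xi\in\m^2$.
\end{proposition}

\begin{proof}
Multiplication by $\exp a$, $a\in U$, preserves the normal direction.
Hence $a\xi=\tau(a)\xi$ for a linear form $\tau$ on $U$, and $\R\xi$ is
an ideal. Let $\lambda_a$ be multiplication by $a$ on the algebra
$Q=\m/\R\xi$, which we identify with $U$ as a vector space. Near $1$ we
write $\Sigma$ as the graph $\{1+x+f(x)\xi \mid x\in U\}$. For small
$a$, its invariance under $\exp a$ reads
\[ f(e^{\lambda_a}x+b)=e^{\tau(a)}f(x)+(\mbox{an affine function of }x) \]
for some $b\in U$. Take Hessian determinants. Since $\det f''$ is a
nonzero constant by Proposition~\ref{normal}, we obtain
\begin{equation}\label{trace}
2\tr\lambda_a=n\,\tau(a),
\end{equation}
which then holds for all $a\in U$ by linearity.

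Suppose that $c\in U$ represents a nonzero idempotent of $Q$. Then
$\lambda_c$ is a nonzero projection, so $\tau(c)>0$. Multiplication by
$c$ preserves the plane spanned by $c$ and $\xi$, and has the positive
eigenvalues $1$ and $\tau(c)$ there. So
$\frac{d}{ds}\exp(sc)=\exp(sc)\,c$ decays exponentially as
$s\to-\infty$, and $\exp(sc)$ tends to a point $y$ with $yc=0$. But $y$
lies in the closed set $\Sigma$, so it is invertible, a contradiction.

A finite-dimensional associative algebra without nonzero idempotents is
nilpotent. Thus $Q$ is nilpotent, and $\tau=0$ by (\ref{trace}). As $U$
generates $\m$, we get $\m\xi=0$, and $\m$ is nilpotent too. By
nondegeneracy no nonzero element of $U$ annihilates $\m$, so the
annihilator is $\R\xi$. Also $\m^2\ne0$. The last nonzero power of $\m$
lies in the annihilator, hence equals $\R\xi$, and so $\xi\in\m^2$.
\end{proof}

It follows that $\exp:\m\to1+\m$ is a bijection with inverse $\log$,
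and that
\begin{equation}\label{log}
\Sigma=\{1+x\mid \Psi(x)=0\},\qquad\mbox{where }
\Psi(x)=\varphi(\log(1+x)).
\end{equation}

\section{Truncated polynomial algebra and Cayley hypersurface}

Let $\m_0$ be the maximal ideal of $\R[t]/(t^{n+2})$, and let
$\varphi_0$ take the coefficient of $t^{n+1}$. For
$x=x_1t+\dots+x_{n+1}t^{n+1}$, the logarithmic series gives
\begin{equation}\label{model}
\Psi_0(x):=\varphi_0(\log(1+x))=x_{n+1}-F(x_1,\dots,x_n).
\end{equation}
So the graph of $F$ is the hypersurface (\ref{log}) of the pair
$(\m_0,\varphi_0)$.

\begin{proposition}\label{direct}
A Cayley hypersurface satisfies {\rm (E1)}, {\rm (E2)} and {\rm (E3)},
and both components of its complement are affinely homogeneous.
\end{proposition}

\begin{proof}
The abelian group $\exp(\ker\varphi_0)$ acts affinely on $1+\m_0$ by
multiplication, and its orbits are the level sets of $\Psi_0$. This
gives (E1). The dilations $x_k\mapsto r^kx_k$, $r>0$, multiply $\Psi_0$
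by $r^{n+1}$. Hence $\{\Psi_0>0\}$ and $\{\Psi_0<0\}$ are homogeneous.
By (\ref{cayley}), $\partial_i\partial_jF$ is $1$ for $i+j=n+1$ and $0$
for $i+j>n+1$. So $\det F''=\pm1$, which gives (E3).

A linear vector field tangent to the graph preserves the tangent
hyperplane and the affine normal line at the origin. After subtracting
a multiple of the generator of the dilations, it has the form
$\sum_{k\le n}\ell_k\partial_k$, with $\ell_k$ linear in
$x_1,\dots,x_n$. It then annihilates $F$, and hence each homogeneous
component of $F$. For $1\le k\le n$, the component of degree $n+2-k$
involves only $x_1,\dots,x_k$ and contains the monomial
$x_1^{n+1-k}x_k$. So $\ell_1=0$, $\ell_2=0$, \dots, $\ell_n=0$ in turn.
This gives (E2).
\end{proof}

\begin{lemma}\label{subst}
Let $\varphi$ be a linear form on a real or complex algebra, and let
$t$ satisfy $t^{N+1}=0$ and $\varphi(t^N)\ne0$. After adding to $t$ a
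linear combination of $t^2,\dots,t^N$, we have $\varphi(t^k)=0$ for
$1\le k<N$.
\end{lemma}

\begin{proof}
Replacing $t$ by $t+ct^{N+1-k}$ adds $kc\,t^N$ to $t^k$ and does not
change the higher powers. Choose $c$ so that $\varphi(t^k)$ becomes
$0$, successively for $k=N-1,\dots,1$.
\end{proof}

\begin{proposition}\label{cyclic}
In the situation of Proposition~{\rm\ref{nil}}, if $\dim\m/\m^2=1$,
then $\Sigma$ is a Cayley hypersurface.
\end{proposition}

\begin{proof}
Take $t\in\m\setminus\m^2$. Then $\m^k=\R t^k+\m^{k+1}$ for all $k$.
Since $\m$ is nilpotent of dimension $n+1$, it has the basis
$t,\dots,t^{n+1}$, and $t^{n+2}=0$. Thus $t^{n+1}$ spans the
annihilator $\R\xi$, and $\varphi(t^{n+1})\ne0$. By Lemma~\ref{subst}
we may assume that $\varphi$ is a multiple of $\varphi_0$. Now compare
(\ref{log}) with (\ref{model}).
\end{proof}

\section{Proof of the Main Theorem}

It remains to see that a second generator of $\m$ would produce too
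much symmetry.

\begin{lemma}\label{rotation}
In the situation of Proposition~{\rm\ref{nil}}, if $\dim\m/\m^2\ge2$,
then a nontrivial one-parameter subgroup of $\Aut(\Sigma)$ fixes every
point of the line $1+\R\xi$.
\end{lemma}

\begin{proof}
Let $Z=\{u\in U\mid\varphi(u\m^2)=0\}$. Since $\xi\in\m^2$ and
$U\xi=0$, this space is defined by at most $\dim\m^2-1$ equations. So
$\dim Z\ge n+1-\dim\m^2=\dim\m/\m^2$. Choose independent $u,v\in Z$ and
put
\begin{equation}\label{rot}
Dx=\varphi(ux)\,v-\varphi(vx)\,u,\qquad x\in\m.
\end{equation}
Then $D\xi=0$, and $D\ne0$ by nondegeneracy. As $(1+x)^{-1}\equiv1-x$
modulo $\m^2$, we have $\varphi((1+x)^{-1}w)=-\varphi(wx)$ for
$w\in Z$. Therefore
\[ d\Psi_x(Dx)=\varphi\big((1+x)^{-1}Dx\big)
=-\varphi(ux)\varphi(vx)+\varphi(vx)\varphi(ux)=0. \]
So the maps $1+x\mapsto1+e^{sD}x$ form the required subgroup.
\end{proof}

\begin{mainthm}
A nondegenerate graph $\Sigma$ over $\R^n$ is a Cayley hypersurface if
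and only if it satisfies {\rm (E1)--(E4)}.
\end{mainthm}

\begin{proof}
The conditions are necessary by Proposition~\ref{direct}. Conversely,
assume (E1)--(E4), so that Propositions \ref{algebra} and \ref{nil}
apply. By (E1) and (E2), $\dim\Aut(\Sigma)=n+1$. Since
$\Sigma=\partial\Omega$, the group $\Aut(\Omega)$ is a closed subgroup
of $\Aut(\Sigma)$. It is transitive on the $(n+1)$-dimensional domain
$\Omega$ by (E4), so the stabilizer of each point of $\Omega$ is
discrete.

Every one-parameter subgroup of $\Aut(\Sigma)$ preserves $\Omega$, and
the line $1+\R\xi$ meets $\Omega$ because it is transversal to
$\Sigma$. Hence the subgroup of Lemma~\ref{rotation} cannot exist. So
$\dim\m/\m^2=1$, and $\Sigma$ is a Cayley hypersurface by
Proposition~\ref{cyclic}.
\end{proof}

\section{The two additional hypotheses}

Choi and Kim ask whether (E4) can be omitted, and whether (E1)--(E3)
force $\Sigma$ to be a graph over all of $\R^n$. The answers are yes
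and no, respectively. Nothing in this section is needed for the Main
Theorem.

\begin{proposition}
A closed connected nondegenerate hypersurface satisfying {\rm (E1)},
{\rm (E2)} and {\rm (E3)} is a Cayley hypersurface.
\end{proposition}

\begin{proof}
By Proposition~\ref{cyclic} it suffices to contradict (E2) when
$\dim\m/\m^2\ge2$. The isotropy algebra contains the space $S$ of
linear maps $D$ of $\m$ for which $d\Psi_x(Dx)$ is a constant multiple
of $\Psi(x)$. We show that $\dim S\ge2$. If $\dim\m/\m^2\ge3$, then
$\dim Z\ge3$, and (\ref{rot}) gives two independent elements of $S$.

Let $\dim\m/\m^2=2$. As $S$ is defined by linear equations, we may
complexify and write $R=\C[[p,q]]/I$ with $I\subset(p,q)^2$. Every
derivation $D$ of $\m$ with $\varphi\circ D\in\C\varphi$ lies in $S$.
The map (\ref{rot}) kills $\m^2$, so it is enough to find such a
derivation which does not.

Suppose first that some element of $I$ has a nondegenerate quadratic
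part. By the formal Morse lemma we may assume $pq=0$ in $R$. The last
nonzero powers $p^\alpha$ and $q^\beta$ annihilate $\m$, so they are
multiples of $\xi$, and $\alpha,\beta\ge2$. Applying Lemma~\ref{subst}
to $p$ and to $q$ preserves the relation $pq=0$ and makes
$p,\dots,p^{\alpha-1},q,\dots,q^{\beta-1}$ a basis of $U$. The weights
$1/\alpha$ for $p$ and $1/\beta$ for $q$ then define a grading of $R$.
Its derivation satisfies $\varphi\circ D=\varphi$ and $D\xi=\xi$.

Otherwise the quadratic parts of the elements of $I$ form a linear
space of squares, which has dimension at most $1$. So we may assume
$I\subset\C q^2+(p,q)^3$. The skew form
$\omega(f,g)=\partial_p(f_pg_q-f_qg_p)(0)$ vanishes for $f\in I$, and
so descends to $R$. By the Leibniz rule it satisfies the cyclic cocycle
identity $\omega(fg,h)=\omega(f,gh)+\omega(g,fh)$. Put $\varphi(1)=0$.
Then $\varphi(fg)$ is nondegenerate on $R$, and
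$\varphi(g\,Df)=\omega(f,g)$ defines a derivation $D$ of $R$. It
preserves the nilradical $\m$, as every derivation does in
characteristic zero. Finally $\varphi(Df)=\omega(f,1)=0$, and
$D(p^2)\ne0$ because $\omega(p^2,q)=2$.
\end{proof}

\begin{remark}
Without a global hypothesis the conjecture of Eastwood and Ezhov is
false. Consider in $\R^5$ the hypersurface
\[ \Sigma:\quad x_5=x_1(x_2+x_3^2)+\frac{x_4^2}{x_1},\qquad x_1>0. \]
The Hessian determinant is $-4$, which gives (E3). The affine fields
\[ x_1\partial_1+x_4\partial_4+x_5\partial_5,\quad
\partial_2+x_1\partial_5,\quad \partial_3-2x_3\partial_2,\quad
x_1\partial_4+2x_4\partial_5 \]
commute, their flows preserve $\Sigma$, and they span each tangent
space. This gives (E1). The field
$E=2x_2\partial_2+x_3\partial_3+x_4\partial_4+2x_5\partial_5$ is
tangent to $\Sigma$ and vanishes at $o=(1,0,0,0,0)$.

Let $Y$ be any affine field tangent to $\Sigma$ and vanishing at $o$.
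Since $\Sigma$ is Zariski dense in the zero set of the irreducible
quartic $P=x_1x_5-x_4^2-x_1^2(x_2+x_3^2)$, we have $YP=cP$ for a
constant $c$. The terms of degree $4$ give $Yx_1=\alpha(x_1-1)$ and
$Yx_3=\gamma x_3$, with $c=2\alpha+2\gamma$. Subtracting $\gamma E$, we
may assume $\gamma=0$. The coefficient of $x_1x_3^2$ then gives
$\alpha=0$, and we are left with
\[ x_1\,Yx_5-2x_4\,Yx_4=x_1^2\,Yx_2. \]
So $Yx_2$ is constant and $Yx_4$ is a constant multiple of $x_1$. Both
vanish at $o$, hence identically, and then $Yx_5=0$. Thus $E$ spans the
isotropy algebra and (E2) holds. But no open part of $\Sigma$ lies in a
Cayley hypersurface, since in $\R^5$ the latter is an irreducible
quintic.
\end{remark}

\end{document}
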